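\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathcal{F}}
\def\M{\mathcal{M}}
\def\K{\mathcal{K}}
\def\LL{\mathcal{L}}
\def\DS{\mathcal{DS}}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\sm{\setminus}
\def\htop{h_{top}}
\DeclareMathOperator{\crit}{Crit}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Multifractal formalism for multimodal maps]
{A short proof of the multifractal formalism for multimodal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Todd proved that, for a multimodal map whose derivatives grow along the critical
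orbits, the dimension spectrum of the equilibrium state of a H\"older potential
of small range is given by a Legendre transform. We give a short proof of this
theorem. An elementary count of cylinders produces one inducing scheme which has
few branches and lifts every ergodic measure whose entropy is not small. The
equilibrium states and both dimension bounds come from this scheme. The argument
uses no Hofbauer extension, no Koebe principle and no conformal measure for the
original map.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a probability measure on $I=[0,1]$. Its \emph{pointwise dimension}
at $x$ is
$$d_\mu(x):=\lim_{r\to0^+}\frac{\log\mu(B_r(x))}{\log r},$$
when this limit exists. We take $\mu$ to be the equilibrium state $\mu_\phi$ of a
potential $\phi$ for a map $f:I\to I$, and ask for the size of the level sets
$$\K_\phi(\alpha):=\{x:d_{\mu_\phi}(x)=\alpha\},\qquad
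\tilde\K_\phi(\alpha):=\Big\{x\in\K_\phi(\alpha):
\limsup_{n\to\infty}\tfrac1n\log|Df^n(x)|>0\Big\}.$$
Their Hausdorff dimensions are written $\DS_\phi(\alpha)$ and
$\widetilde{\DS}_\phi(\alpha)$, and are called \emph{dimension spectra}.

For expanding maps, $\DS_\phi$ is the Legendre transform of a function defined
through the pressure. One proves this by comparing two Gibbs measures on the same
cylinders, see Pesin and Weiss \cite{PW}. Critical points take away both the
Markov structure and the bounded distortion on which the comparison rests.

Todd \cite{T} obtained the formula for multimodal maps by inducing. His proof
draws two families of inducing schemes from the Hofbauer extension, along with
their tail estimates and thermodynamic formalism \cite{BT1,BT2}. The Koebe
principle and an estimate from \cite{BRSS} show that these schemes see most
points of positive upper Lyapunov exponent. Iommi's multifractal theorem for
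countable shifts \cite{Io} is then applied to the schemes, and a conformal measure
carries the result back to $\mu_\phi$. For maps with negative Schwarzian
derivative, Iommi and Todd \cite{IT} enlarged the class of potentials and the
range of $\alpha$. They build on the same schemes, and pass from
$\widetilde{\DS}_\phi$ to $\DS_\phi$ by results of Rivera-Letelier and Shen
\cite{RS}.

In this paper we prove Todd's theorem without that machinery. Three observations
make the proof short. First, only polynomially many cylinders can cause large
distortion, simply because cylinders are disjoint. We can therefore avoid these
cylinders instead of estimating the distortion on them. Second, once the scheme
has few branches, one inequality controls its tails for all the potentials we
need. Third, a point of finite pointwise dimension lies exponentially close to
the boundaries of its cylinders. This disposes of the points which the scheme
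does not see.

Several of the ideas we use are due to others. Cutting an orbit into pieces which
follow a critical orbit, and counting the possibilities, goes back to Hofbauer
\cite{Ho}; compare the bad pull-backs of Przytycki and Rivera-Letelier \cite{PR}.
That few branches give good tails is exploited in \cite{BT1} and, in great
generality, by Dobbs and Todd \cite{DT}. Our tame branches are close to
Pinheiro's zooming times \cite{Pi}, and we lift measures by averaging, in the
manner of Keller \cite{Ke} and \cite{Pi}. The last step is the comparison of
Gibbs measures from \cite{PW}. For recent related work with other aims, see Arima
\cite{Ar} on Birkhoff spectra and Delplanque and Li \cite{DL} on strong positive
recurrence.

\subsection{Definitions and the main result}

As in \cite{T}, $\F$ denotes the class of $C^3$ multimodal maps $f:I\to I$ such
that
\begin{enumerate}[a)]
\item the critical set $\crit$ is finite, and near each $c\in\crit$ we have
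$f(x)=f(c)\pm|g(x-c)|^{\ell_c}$, where $1<\ell_c<\infty$ and $g$ is a $C^3$
diffeomorphism fixing $0$;
\item there are no parabolic cycles;
\item $f$ is topologically transitive;
\item $f^n(\crit)$ and $f^m(\crit)$ are disjoint whenever $m\ne n$.
\end{enumerate}
We always assume the growth condition
\begin{equation}\label{eq:grow}
|Df^n(f(c))|\to\infty\quad\text{for all }c\in\crit.
\end{equation}
If this growth is exponential, $f$ is called \emph{Collet-Eckmann}.

Let $\M$ be the set of $f$-invariant probability measures. For $\mu\in\M$, write
$h_\mu$ for the entropy and $\lambda(\mu):=\int\log|Df|\,d\mu$. The
\emph{pressure} of a potential $\psi$ is
$P(\psi):=\sup_{\mu\in\M}\{h_\mu+\int\psi\,d\mu\}$, and a measure attaining it is
an \emph{equilibrium state}. We quote four standard facts, all of which are also
taken as known in \cite{T}.
\begin{itemize}
\item[(F1)] $0\le h_\mu\le\lambda(\mu)$ for every $\mu\in\M$ \cite{Pr,Rl}.
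\item[(F2)] There is a unique absolutely continuous $\mu_{ac}\in\M$ \cite{BRSS}.
It is ergodic, and $h_{\mu_{ac}}=\lambda(\mu_{ac})>0$ \cite{Le,MS,SV}.
\item[(F3)] If $f$ is Collet-Eckmann then $\inf_{\mu\in\M}\lambda(\mu)>0$
\cite{BvS}.
\item[(F4)] If $\mu\in\M$ is ergodic and $\lambda(\mu)>0$, then
$\dim_H(\mu):=\inf\{\dim_H(A):\mu(A)=1\}$ equals $h_\mu/\lambda(\mu)$ \cite{HR}.
\end{itemize}
The growth conditions enter our proof only through (F2) and (F3).

For a H\"older potential $\phi$, put
$\alpha_{ac}:=-\int\phi\,d\mu_{ac}/\lambda(\mu_{ac})$ and
$$T_\phi(q):=\inf\{t:P(-t\log|Df|+q\phi)\le0\},\qquad
\psi_q:=-T_\phi(q)\log|Df|+q\phi.$$
By (F1) the pressure here is non-increasing and Lipschitz in $t$. So
$P(\psi_q)=0$ whenever $T_\phi(q)$ is finite.

\begin{maintheorem}\label{thm:main}
Let $f\in\F$ satisfy \eqref{eq:grow}, and let $\phi:I\to\R$ be H\"older with
$\sup\phi<P(\phi)=0$. Then $\phi$ has a unique equilibrium state $\mu_\phi$.
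Suppose that $\mu_\phi\ne\mu_{ac}$. Then $T_\phi$ is $C^1$ and strictly convex on
an open interval $V\supset(0,1]$. On the open interval $U:=-DT_\phi(V)$ both
spectra are the Legendre transform of $T_\phi$:
$$\widetilde{\DS}_\phi(\alpha)=\DS_\phi(\alpha)=T_\phi(q)+q\alpha
\qquad\text{for }q\in V\text{ and }\alpha=-DT_\phi(q).$$
Moreover,
\begin{itemize}
\item[(a)] $\dim_H(\mu_\phi)\in U$, and
$\widetilde{\DS}_\phi(\dim_H(\mu_\phi))=\dim_H(\mu_\phi)$;
\item[(b)] $U$ contains the non-empty interval $[\dim_H(\mu_\phi),\alpha_{ac})$,
and $\widetilde{\DS}_\phi(\alpha_{ac})=1$;
\item[(c)] if $f$ is Collet-Eckmann then $\alpha_{ac}\in U$.
\end{itemize}
For $q$ and $\alpha$ as above, $\psi_q$ has a unique equilibrium state $\mu_q$.
It satisfies $\mu_q(\tilde\K_\phi(\alpha))=1$ and
$\dim_H(\mu_q)=\widetilde{\DS}_\phi(\alpha)$.
\end{maintheorem}

\begin{remark}
This contains the main theorem of \cite{T}. There it is assumed that $P(\phi)=0$
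and $\sup\phi-\inf\phi<\htop(f)$, which gives
$\sup\phi<\htop(f)+\inf\phi\le P(\phi)$. Part (b) is stated there under a
polynomial growth condition, which implies \eqref{eq:grow}. The weaker hypotheses
and the formula for $\DS_\phi$ already appear in \cite{IT} for maps with negative
Schwarzian derivative. Our contribution is the proof.
\end{remark}

\section{Cylinders, inducing schemes and Gibbs measures}

From now on $f\in\F$ satisfies \eqref{eq:grow}, and $\phi$ is H\"older with
exponent $\gamma\in(0,1]$ and $\sup\phi<P(\phi)=0$. We write $T=T_\phi$ and
$$a:=-\sup\phi>0,\qquad L:=\sup|Df|,\qquad \Gamma:=\crit\cup\{0,1\}.$$
Birkhoff sums are denoted by $S_n$. The constant $C$ may change from line to
line, and $\asymp$ means equality up to a bounded factor. By a),
\begin{equation}\label{eq:nonflat}
\big|D\log|Df|(x)\big|\le C/\dist(x,\Gamma)\quad\text{for }x\notin\Gamma.
\end{equation}

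\subsection{Cylinders}

The \emph{$n$-cylinders} are the components of
$I\sm\bigcup_{0\le j<n}f^{-j}(\Gamma)$, and $Z_n[x]$ is the one containing $x$.
On each of them $f^n$ is a diffeomorphism. Knowing $Z_{m+n}[x]$ is equivalent to
knowing both $Z_m[x]$ and $Z_n[f^m(x)]$.

\begin{lemma}\label{lem:top}
\begin{enumerate}[(a)]
\item The iterated preimages of any point are dense. In particular, the maximal
length of an $n$-cylinder tends to $0$.
\item For each $\eta>0$ there is $\delta>0$ such that $|f^n(J)|>2\delta$ for all
$n\ge0$ and all intervals $J$ with $|J|\ge\eta$.
\item No point of $\Gamma$ has a finite orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
As $f$ is transitive and piecewise monotone, each non-degenerate interval $J$
satisfies $f^n(J)\cup f^{n+1}(J)=I$ for all large $n$, see
\cite[Theorem 2.19 and Proposition 2.34]{Ru}. This gives (a). It also gives
$\inf_n|f^n(J)|>0$, and (b) follows on applying this to the elements of a finite
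partition of mesh less than $\eta/2$. Critical orbits are infinite by d). Both
$0$ and $1$ lie on critical orbits, because they have iterated preimages in
$(0,1)$, and an interior point which maps to an endpoint is critical. This proves
(c).
\end{proof}

\subsection{Inducing schemes}

Fix $\delta>0$ and finitely many disjoint open subintervals of $I$, called
\emph{cells}. Let $Q^+$ be the closed $\delta$-neighbourhood in $\R$ of a cell
$Q$. If $Z$ is an $n$-cylinder with $f^n(Z)\supset Q^+$, we call
$X:=Z\cap f^{-n}(Q)$ a \emph{branch of order $n$ onto $Q$}, and put
$X^+:=Z\cap f^{-n}(Q^+)$. The branch is \emph{expanding} if $|Df^n|\ge2$ on
$X^+$. An expanding branch $X'\subset Q$ has $(X')^+\subset Q^+$. So if $X$ is an
expanding branch of order $n$ onto $Q$, then the \emph{composition}
$X\cap f^{-n}(X')$ is again an expanding branch.

An \emph{inducing scheme} is a finite or countable family of disjoint expanding
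branches $X_i$, of orders $\tau_i$ and each contained in a cell, with two
properties.
\begin{itemize}
\item For any cells $Q,Q'$, some $X_i\subset Q$ is a branch onto $Q'$. We fix one
for each ordered pair and call it a \emph{connector}.
\item There is $C$ such that, for $u=\phi$ and $u=\log|Df|$, for $X=X_i$ and
$n=\tau_i$,
\begin{equation}\label{eq:dist}
|S_nu(x)-S_nu(y)|\le C|f^n(x)-f^n(y)|^\gamma\quad\text{for all }x,y\in X^+.
\end{equation}
\end{itemize}

Put $F:=f^{\tau_i}$ on $X_i$. Let $(\Sigma,\sigma)$ be the one-sided Markov shift
in which $j$ may follow $i$ when $X_j\subset F(X_i)$. Any two letters can be
joined through one of the finitely many connectors, so $\Sigma$ is finitely
primitive. An allowed word $w$ defines a set $[w]\subset\Sigma$ and, by
composition, a branch $X_w$ of some order $\tau_w$. Summing a geometric series
shows that \eqref{eq:dist} holds for all the $X_w$ with one constant.

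Write $\omega|k$ for the first $k$ letters of $\omega\in\Sigma$, and let
$\pi(\omega)$ be the point of $\bigcap_k\overline{X_{\omega|k}}$. For
$\omega\in[i]$ set
$$\tau(\omega):=\tau_i,\qquad \Phi(\omega):=S_{\tau_i}\phi(\pi(\omega)),\qquad
\Lambda(\omega):=\log|Df^{\tau_i}(\pi(\omega))|.$$
These functions are locally H\"older and $O(\tau)$. Also $\Phi\le-a\tau$,
$\Lambda\ge\log2$ and $|X_{\omega|k}|\asymp e^{-S_k\Lambda(\omega)}$.

Let $\M_\tau$ be the set of $\sigma$-invariant probability measures $\nu$ with
$\int\tau\,d\nu<\infty$. The \emph{projection} of $\nu\in\M_\tau$ is
$$\mu:=\frac1{\int\tau\,d\nu}\sum_{j\ge0}(f^j\circ\pi)_*
\big(\nu|_{\{\tau>j\}}\big)\in\M,$$
and we call $\nu$ a \emph{lift} of $\mu$. If $\nu$ is ergodic then so is $\mu$.
Abramov's formula states that
\begin{equation}\label{eq:abramov}
\Big(h_\nu,\int\Phi\,d\nu,\int\Lambda\,d\nu\Big)
=\Big(\int\tau\,d\nu\Big)\Big(h_\mu,\int\phi\,d\mu,\lambda(\mu)\Big).
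\end{equation}
It applies because $\pi$ is at most two-to-one, so that the tower of height
$\tau$ over $\Sigma$ is a countable-to-one extension of $(f,\mu)$ and has the
same entropy. See also \cite{Zw}.

\subsection{Gibbs measures}

We use the Ruelle-Perron-Frobenius theorem for finitely primitive shifts in the
following form. See \cite[Chapter 2]{MU} and \cite{Sa}, and \cite{BuS} for the
`only if' in (b). The supremum below is the usual pressure, since $\M_\tau$
contains all invariant probability measures carried by finitely many letters.

\begin{theorem}\label{thm:gibbs}
Let $\Psi$ be a linear combination of $\Lambda$, $\Phi$ and $\tau$ with
$\sum_i\sup_{[i]}e^\Psi<\infty$. Then
$P(\Psi):=\sup_{\nu\in\M_\tau}\{h_\nu+\int\Psi\,d\nu\}$ is finite. Suppose that
$P(\Psi)=0$, and put
$\LL u(\omega):=\sum_{\sigma\omega'=\omega}e^{\Psi(\omega')}u(\omega')$.
\begin{enumerate}[(a)]
\item There is a probability measure $m=\LL^*m$, and $\LL^k1$ converges uniformly
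to a function $\rho=\LL\rho$. The measure $\nu_\Psi:=\rho\,m$ is ergodic. It is
the only invariant probability measure with the \emph{Gibbs property}: for some
$K$,
$$K^{-1}\le\nu_\Psi[\omega|k]\,e^{-S_k\Psi(\omega)}\le K
\quad\text{for all }\omega\text{ and }k.$$
\item A measure $\nu\in\M_\tau$ satisfies $h_\nu+\int\Psi\,d\nu=0$ if and only if
$\nu=\nu_\Psi$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk:K}
One constant $K$ works for all such $\Psi$ with bounded coefficients. Indeed, let
$H$ bound both $|\Psi|$ on the connectors and the oscillation of $S_k\Psi$ on the
sets $[\omega|k]$. Let $\Sigma_Q$ be the set of sequences starting in the cell
$Q$. On $\Sigma_Q$ each $\LL^k1$, and hence $\rho$, varies by a factor at most
$e^H$. Keeping only a connector in $\rho=\LL\rho$ then gives
$\sup\rho\le e^{2H}\inf\rho$. Next,
$m[w]=\int_{\Sigma_Q}e^{S_k\Psi(w\omega)}\,dm(\omega)$ if $w$ has $k$ letters and
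$X_w$ is onto $Q$. Summing this over the connectors in a given cell $Q'$ gives
$m(\Sigma_{Q'})\ge e^{-H}$. So we may take $K=e^{4H}$.
\end{remark}

\subsection{Outline of the proof}

In Section~\ref{sec:scheme} we build, for each small $\eps$, an inducing scheme
with $O(e^{\eps n})$ branches of order $n$ which lifts all ergodic measures of
entropy greater than $\eps$. In Section~\ref{sec:param} we obtain the equilibrium
states of the $\psi_q$ as projections of Gibbs measures $\nu_q$, and deduce that
$T$ is $C^1$ and strictly convex. In Section~\ref{sec:proof} we read off the
spectrum from the relation $\nu_q[w]\asymp|X_w|^{T(q)}\nu_1[w]^q$.

\section{One inducing scheme sees all but a small amount of entropy}
\label{sec:scheme}

Our aim in this section is the following result.

\begin{proposition}\label{prop:scheme}
For every $0<\eps<\htop(f)$ there is an inducing scheme such that
\begin{enumerate}[(a)]
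\item $\#\{i:\tau_i\le n\}=O(e^{\eps n})$;
\item every ergodic $\mu\in\M$ with $h_\mu>\eps$ has a lift;
\item $I\sm\bigcup_{j\ge0}f^j(\pi(\Sigma))$ is covered by countably many sets,
each of which meets only $O(e^{\eps n})$ of the $n$-cylinders.
\end{enumerate}
\end{proposition}

Put $\beta:=2/\gamma$. Call a $k$-cylinder $Z$ \emph{exceptional} if it has an
endpoint in $\Gamma$, or if
$$|Z|\ge\max\big\{(2L)^{-k},\ k^{-\beta}\dist(Z,\Gamma)\big\}.$$
There are at most $2\#\Gamma$ cylinders of the first kind. The function
$1/(\dist(x,\Gamma)+(2L)^{-k})$ has integral $O(k)$ over $I$, and integral at
least $1/(k^\beta+2)$ over each cylinder of the second kind. Hence the number
$b_k$ of exceptional $k$-cylinders is $O(k^{\beta+1})$, and
$$\Theta:=2+\sum_{k\ge1}b_ke^{-\eps k/2}<\infty.$$

Using Lemma~\ref{lem:top}, we make the following choices in order.
\begin{itemize}
\item An integer $R$ with $\Theta^{(\#\Gamma+1)/R}\le e^{\eps/2}$.
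\item A number $\eta>0$ such that $f^j(B_\eta(c))$ is disjoint from $B_\eta(c)$
for all $c\in\Gamma$ and $1\le j\le R$.
\item The number $\delta$ which Lemma~\ref{lem:top}(b) gives for this $\eta$.
\item A set $E=f^{-j}(p)$, where $p$ is a fixed point and $j$ is so large that
the components of $(0,1)\sm E$ have length at most $\delta$. These components are
our cells.
\end{itemize}
A branch of order $n$ is then a component of $I\sm f^{-n}(E)$, and the sets
$f^{-n}(E)$ increase with $n$. So each branch lies in a cell, and if two branches
meet then the one of higher order lies in the other.

Call a point \emph{regular} if its orbit avoids $\Gamma\cup\{p\}$. All but
countably many points are regular. For an orbit $(x_n)$ of regular points, a time
interval $[m,n)$ is a \emph{block} if $Z_{n-m}[x_m]$ is exceptional and, in
addition,
$$n-m>R\quad\text{or}\quad\dist(x_m,\Gamma)<\eta.$$
Let $Y_n$ be the set of regular points $x_0$ for which $[0,n)$ can be partitioned
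into blocks. The next two lemmas say that there are few such orbits, and that a
good branch appears whenever no block ends.

\begin{lemma}\label{lem:count}
The set $Y_n$ meets $O(e^{\eps n})$ of the $n$-cylinders.
\end{lemma}

\begin{proof}
In a partition of $[0,n)$, at most $n/R$ blocks are longer than $R$, and for each
$c\in\Gamma$ at most $n/R+1$ start in $B_\eta(c)$. So there are at most
$l:=(\#\Gamma+1)n/R+\#\Gamma$ blocks. Their exceptional cylinders determine
$Z_n[x_0]$. The number of possibilities is therefore at most
$$\sum_{j\le l}\ \sum_{k_1+\dots+k_j=n}b_{k_1}\cdots b_{k_j}
\le e^{\eps n/2}\sum_{j\le l}\Theta^j\le e^{\eps n/2}\Theta^{l+1},$$
which is $O(e^{\eps n})$ by the choice of $R$.
\end{proof}

\begin{lemma}\label{lem:tame}
There is $A>0$ with the following property. If $x_0$ is regular and none of the
intervals $[n-k,n)$, $1\le k\le n$, is a block, then $x_0$ lies in a branch $X$ of
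order $n$ whose images $W_k:=f^{n-k}(X^+)$ satisfy
\begin{equation}\label{eq:tame}
|W_k|\le Ak^{-\beta}\dist(W_k,\Gamma)\quad\text{for }1\le k\le n.
\end{equation}
Call a branch \emph{tame} if it satisfies \eqref{eq:tame}. Tame branches satisfy
\eqref{eq:dist} with a common constant, and those of large order are expanding.
\end{lemma}

\begin{proof}
Let $z$ be an endpoint of $Z_n[x_0]$. Then $c:=f^{n-k}(z)\in\Gamma$ for some
$1\le k\le n$, and $c$ is an endpoint of $Z_k[x_{n-k}]$. This cylinder is thus
exceptional. As $[n-k,n)$ is not a block, $|x_{n-k}-c|\ge\eta$. Since $f^k$ is
monotone between these two points, $|x_n-f^n(z)|>2\delta$. This holds for both
endpoints, so $f^n(Z_n[x_0])\supset Q^+$ for the cell $Q$ containing $x_n$. We
have found the branch $X$.

Choose $M\ge R$ with $2^{-M}\le\delta$. If $k>M$ then $Z:=Z_k[x_{n-k}]$ is not
exceptional. It contains $W_k$, so $|Z|\ge\delta L^{-k}\ge(2L)^{-k}$. Hence
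$$|W_k|\le|Z|<k^{-\beta}\dist(Z,\Gamma)\le k^{-\beta}\dist(W_k,\Gamma).$$
If $k\le M$ then $W_k=Z_k[x_{n-k}]\cap f^{-k}(Q^+)$ is one of finitely many
compact intervals disjoint from $\Gamma$. So \eqref{eq:tame} holds for a suitable
$A$.

Now let $X$ be any tame branch onto a cell $Q$. For $y,z\in X^+$ write $y^k,z^k$
for their images in $W_k$, where $0\le k\le n$. By \eqref{eq:nonflat},
\begin{equation}\label{eq:step}
\big|\log|Df(y^k)|-\log|Df(z^k)|\big|\le C\,\frac{|y^k-z^k|}{\dist(W_k,\Gamma)}
\quad\text{for }k\ge1.
\end{equation}
The right side is at most $CAk^{-\beta}$, which is summable. So the maps
$f^k:W_k\to Q^+$ have uniformly bounded distortion, and
$$|y^k-z^k|\le C|W_k|\,|y^0-z^0|\le Ck^{-\beta}\dist(W_k,\Gamma)\,|y^0-z^0|.$$
Insert this into \eqref{eq:step} and into the H\"older condition for $\phi$, and
sum over $k$. As $\beta\gamma=2$, we obtain \eqref{eq:dist}. The case $k=n$ shows
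that $|Df^n|\ge n^\beta/C$ on $X^+$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:scheme}]
\textbf{The scheme.}
Call a cell $Q$ \emph{accessible} if every open subinterval of $I$ contains an
expanding branch onto $Q$. By composition, an expanding branch inside an
accessible cell is onto an accessible cell.

A cell $Q$ which contains an expanding branch onto itself is accessible. Indeed,
composing this branch with itself gives branches $X^{(k)}$ onto $Q$, with
derivative at least $2^k$, such that $(X^{(k)})^+$ shrinks to a periodic point
$y$. Any open interval contains a point $z$ with $f^j(z)=y$ for some $j$. The
orbit of $z$ avoids $\Gamma$ by Lemma~\ref{lem:top}(c). So for large $k$ the
branch $X^{(k)}$ pulls back to an expanding branch arbitrarily close to $z$.

For each ordered pair $Q,Q'$ of accessible cells choose, as connector, an
expanding branch in $Q$ onto $Q'$. We take these pairwise disjoint. Let $N$ exceed
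their orders and be so large that tame branches of order at least $N$ are
expanding. Call a branch \emph{admissible} if it is a connector, or is tame of
order at least $N$. For $x\in I$ let $\tau(x)\le\infty$ be the least order of an
admissible branch containing $x$, and put $F(x):=f^{\tau(x)}(x)$ when
$\tau(x)<\infty$. As branches are nested or disjoint, $\{\tau<\infty\}$ is a
disjoint union of admissible branches on each of which $\tau$ equals the order.
The connectors are among them.

Our scheme consists of the accessible cells and those of these branches which lie
in them. Any infinite $F$-orbit visits some cell twice. That cell is accessible,
so the orbit enters $\pi(\Sigma)$. The proof of (b) shows that infinite $F$-orbits
exist, so the scheme is not empty.

\textbf{Proof of (a).}
Let $x_0$ be regular with $\tau(x_0)>n\ge N$. By Lemma~\ref{lem:tame}, for each
$m\in[N,n]$ some block inside $[0,m)$ ends at $m$. Removing blocks one at a time
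from the right of $[0,n)$, we find $j<N$ with $x_j\in Y_{n-j}$. So by
Lemma~\ref{lem:count},
\begin{equation}\label{eq:tail}
\{x\text{ regular}:\tau(x)>n\}\text{ meets $O(e^{\eps n})$ of the $n$-cylinders.}
\end{equation}
An $n$-cylinder contains a bounded number of branches of order $n+1$, and (a)
follows.

\textbf{Proof of (b).}
Since $\mu$ has no atoms, almost every point is regular. We work in the natural
extension, whose points are the orbits $(x_n)_{n\in\Z}$. Call a time \emph{free}
if no block ends there.

Suppose that almost surely no time is free. Then almost surely $x_{-n}\in Y_n$ for
infinitely many $n$. Fix $h\in(\eps,h_\mu)$. The $1$-cylinders generate, so the
Shannon-McMillan-Breiman theorem, applied backwards in time, gives
$\mu(Z_n[x_{-n}])\le e^{-hn}$ for all large $n$. By Lemma~\ref{lem:count}, both
events hold for a given $n$ with probability $O(e^{(\eps-h)n})$. This contradicts
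the Borel-Cantelli lemma. So time $0$ is free with positive probability. By
ergodicity, the probability $\theta_l$ that $[0,l)$ contains no free time tends to
$0$ as $l\to\infty$.

Fix a typical orbit. If $n\ge m+N$ is free then $\tau(x_m)\le n-m$, by
Lemma~\ref{lem:tame}. So the $F$-orbit of $x_0$ is infinite, and after shifting
time we may assume that it has an itinerary $\omega\in\Sigma$. Put
$n_k:=S_k\tau(\omega)$. There is no free time in $[n_k+N,n_{k+1})$. So if $l\ge N$
and $n_{k+1}-n_k\ge4l$, then for at least half of the $m\in[n_k,n_{k+1})$ the
interval $[m,m+l)$ has no free time. Birkhoff's theorem gives
$$\limsup_{k\to\infty}\frac1{n_k}S_k\big(\tau1_{\{\tau\ge4l\}}\big)(\omega)
\le2\theta_l.$$
Taking one $l$ with $\theta_l<1/4$, we get $n_k\le4lk+n_k/2$ for large $k$, so
$n_k=O(k)$. Letting $l\to\infty$ now shows that $\tau$ is uniformly integrable for
the measures $\frac1k\sum_{j<k}\delta_{\sigma^j\omega}$. Only finitely many
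letters have a given order, so these measures are tight. Let $\nu\in\M_\tau$ be a
limit point. For continuous $u:I\to\R$, the induced function $(S_\tau u)\circ\pi$
is continuous and $O(\tau)$. Hence
$$\frac{\int(S_\tau u)\circ\pi\,d\nu}{\int\tau\,d\nu}
=\lim_{k\to\infty}\frac{S_{n_k}u(x_0)}{n_k}=\int u\,d\mu,$$
which says that $\nu$ is a lift of $\mu$.

\textbf{Proof of (c).}
Every $x\in I$ is of the form $f^j(z)$ with $z$ in an accessible cell. Except for
countably many $x$, the point $z$ is regular. Then either $z\in\pi(\Sigma)$, or
$\tau(f^i(z))=\infty$ for some $i$. For fixed $i$ and $j$, the points $x$ arising
in the second case meet $O(e^{\eps n})$ of the $n$-cylinders, by \eqref{eq:tail}.
\end{proof}

\section{The interval of parameters}
\label{sec:param}

We now define $V$ and find the equilibrium states. All the information we need
about the potentials is in the inequality \eqref{eq:key} below.

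\begin{lemma}\label{lem:V}
We have $T(0)=1$ and $T(1)=0$. There is an open interval $V\supset(0,1]$,
containing $0$ if $f$ is Collet-Eckmann, such that $T$ is finite and continuous on
$V\cup\{0\}$ and the following holds. Let $V_0$ be a compact interval with
$[0,1]\subset V_0\subset V\cup\{0\}$, and let $\eps>0$ be small enough. Then for
each $q\in V_0$ there is $\kappa_q\ge0$, positive if $q\in V$, such that
\begin{equation}\label{eq:key}
\int\psi_q\,d\mu\le-\min\{\lambda(\mu),2\eps\}-\kappa_q
\quad\text{for all }\mu\in\M.
\end{equation}
\end{lemma}

\begin{proof}
The region $t\ge T(q)$ is the intersection of the half-planes
$h_\mu-t\lambda(\mu)+q\int\phi\,d\mu\le0$ over $\mu\in\M$. So $T$ is convex, and it
is non-increasing because $\phi<0$. Taking $\mu=\mu_{ac}$ gives
\begin{equation}\label{eq:tangent}
T(q)\ge1-q\alpha_{ac}.
\end{equation}
With (F1) this shows that $T(0)=1$, and that $T$ is finite and continuous on
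$[0,\infty)$. Measures which nearly attain $P(\phi)=0$ have
$\lambda(\mu)\ge h_\mu\ge a/2$, so $T(1)=0$.

Put $\chi(q):=\inf_{\mu\in\M}\int-\psi_q\,d\mu$. This function is continuous
wherever $T$ is, and $\chi(q)\ge qa$ on $[0,1]$. Let $V$ be the largest open
interval around $1$ on which $T$ is finite and $\chi>0$. Then $V\supset(0,1]$. If
$f$ is Collet-Eckmann, (F3) shows that $T$ is finite on $\R$ and that $\chi(0)>0$,
so $0\in V$.

On a compact subset of $V$ we have $\chi\ge3\eps$ for small $\eps$, so
\eqref{eq:key} holds there with $\kappa_q=\eps$. This leaves only the case
$0\notin V$ and $q\in[0,1]$. Then $t:=T(q)\in[0,1]$, and $1-t\le q\alpha_{ac}$ by
\eqref{eq:tangent}. If $4\eps\alpha_{ac}\le a$, we get
$$-\int\psi_q\,d\mu\ge t\lambda(\mu)+qa\ge t\lambda(\mu)+(1-t)2\eps+qa/2.$$
So \eqref{eq:key} holds with $\kappa_q=qa/2$.
\end{proof}

Fix such an interval $V_0$, a small $\eps<\min\{h_{\mu_{ac}},a/2\}$, and the scheme
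given by Proposition~\ref{prop:scheme}. Put $\Psi_q:=-T(q)\Lambda+q\Phi$.

\begin{proposition}\label{prop:eq}
For each $q\in V_0$, Theorem~\ref{thm:gibbs} applies to $\Psi_q$, we have
$P(\Psi_q)=0$, and $\nu_q:=\nu_{\Psi_q}$ lies in $\M_\tau$. Its projection $\mu_q$
is the unique equilibrium state for $\psi_q$ if $q\in V$, and $\mu_0=\mu_{ac}$. The
function
$$\alpha(q):=-\frac{\int\phi\,d\mu_q}{\lambda(\mu_q)}
=-\frac{\int\Phi\,d\nu_q}{\int\Lambda\,d\nu_q}$$
is continuous on $V_0$.
\end{proposition}

\begin{proof}
Any letter $i$, followed by a suitable connector, can be repeated periodically.
Apply \eqref{eq:key} to the measure on the corresponding periodic orbit of $f$. By
\eqref{eq:dist}, and since there are finitely many connectors, we get
$\Psi_q+\kappa_q\tau\le C-\min\{\Lambda,2\eps\tau\}$ on $[i]$. Thus
\begin{equation}\label{eq:weights}
\sup_{[i]}e^{\Psi_q+\kappa_q\tau}\le C\big(|X_i|+e^{-2\eps\tau_i}\big)=:e_i,
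\end{equation}
with $C$ independent of $i$ and $q\in V_0$. The $X_i$ are disjoint, so
$\sum_ie_i<\infty$ by Proposition~\ref{prop:scheme}(a). Hence
Theorem~\ref{thm:gibbs} applies. Also $P(\Psi_q)\le0$, by \eqref{eq:abramov} and
$P(\psi_q)=0$.

The measure $\mu_{ac}$ has a lift $\nu$, and $h_\nu+\int\Psi_0\,d\nu=0$ by (F2). So
$P(\Psi_0)=0$ and $\nu=\nu_0$. Since $\nu_0[i]\asymp|X_i|$, it follows that
\begin{equation}\label{eq:moment}
\sum_i\tau_ie_i<\infty.
\end{equation}

Now let $q\in V_0\cap V$. If $\mu$ is ergodic and
$h_\mu+\int\psi_q\,d\mu>-\kappa_q$, then \eqref{eq:key} and (F1) force
$h_\mu>2\eps$, so $\mu$ has a lift. As $P(\psi_q)=0$, this gives
$P(\Psi_q+s\tau)>0$ for $0<s\le\kappa_q$. The function $s\mapsto P(\Psi_q+s\tau)$
is convex, and it is finite for $s\le\kappa_q$ by \eqref{eq:weights}. It is
therefore continuous at $0$, and $P(\Psi_q)=0$.

By Remark~\ref{rmk:K}, $\nu_q[i]\le Ke_i$ with $K$ independent of $q\in V_0$. So
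$\nu_q\in\M_\tau$ by \eqref{eq:moment}, and $\mu_q$ is an equilibrium state by
Theorem~\ref{thm:gibbs}(b) and \eqref{eq:abramov}. If $q\in V$, we have just seen
that any ergodic equilibrium state has a lift, and by Theorem~\ref{thm:gibbs}(b)
this lift is $\nu_q$. Uniqueness follows by ergodic decomposition.

Finally, let $q_n\to q$ in $V_0$. By the bound $\nu_{q_n}[i]\le Ke_i$ and
\eqref{eq:moment}, the measures $\nu_{q_n}$ are tight and $\tau$ is uniformly
integrable for them. Any limit point is invariant and has the Gibbs property for
$\Psi_q$, so it is $\nu_q$. As $\Phi$ and $\Lambda$ are continuous and $O(\tau)$,
we conclude that $\alpha(q_n)\to\alpha(q)$.
\end{proof}

In particular $\mu_\phi=\mu_1$. The measures $\mu_q$ and the numbers $\alpha(q)$ do
not depend on $V_0$ or $\eps$, so they are defined for all $q\in V\cup\{0\}$.

\begin{lemma}\label{lem:convex}
The function $T$ is $C^1$ on $V$, with $DT(q)=-\alpha(q)$. If
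$\mu_\phi\ne\mu_{ac}$, then $\alpha(q)$ is strictly decreasing on $V\cup\{0\}$.
\end{lemma}

\begin{proof}
We have
$h_{\mu_q}+\int\psi_{q'}\,d\mu_q\le0=h_{\mu_q}+\int\psi_q\,d\mu_q$. Dividing by
$\lambda(\mu_q)$, which is positive by \eqref{eq:abramov}, gives
\begin{equation}\label{eq:support}
T(q')\ge T(q)-\alpha(q)(q'-q).
\end{equation}
Exchanging $q$ and $q'$, we see that the slope of $T$ between these points lies
between $-\alpha(q)$ and $-\alpha(q')$, and that $\alpha(q)$ is non-increasing. The
first claim follows from the continuity of $\alpha(q)$.

Suppose that $\alpha(q)=\alpha(q')=\alpha$ for some $q\ne q'$, which we may assume
lie in $V_0$. The slope is then $-\alpha$, so
$\Psi_{q'}-\Psi_q=(q'-q)(\alpha\Lambda+\Phi)$. This function has integral $0$ for
$\nu_q$, so $\nu_q=\nu_{q'}$ by Theorem~\ref{thm:gibbs}(b). By the Gibbs property
the sums $S_k(\alpha\Lambda+\Phi)$ are uniformly bounded, and therefore
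$\nu_1[w]\asymp\nu_0[w]^\alpha$. Sum this over the words with $k$ letters. Since
$\nu_0[w]\le K2^{-k}$, letting $k\to\infty$ forces $\alpha=1$. Then $\nu_1$ has the
Gibbs property for $\Psi_0$, so $\nu_1=\nu_0$ and $\mu_\phi=\mu_{ac}$.
\end{proof}

\section{Proof of the main result}
\label{sec:proof}

It remains to estimate the $\mu_\phi$-measure of small balls. A lower bound comes
directly from $\nu_1$. For the upper bound we count branches once more.

\begin{lemma}\label{lem:cyl}
We have $\mu_\phi(Z_n[x])\le e^{S_n\phi(x)+o(n)}$, uniformly in $x$.
\end{lemma}

\begin{proof}
Let $Z$ be an $n$-cylinder. By the definition of the projection,
$$\mu_\phi(Z)\le\sum_{j\ge0}
\nu_1\big\{\omega:\tau(\omega)>j,\ f^j(\pi(\omega))\in Z\big\}.$$
Given such $j$ and $\omega$, let $w$ be the shortest initial word of $\omega$ with
$\tau_w\ge j+n$, and put $s:=\tau_w-n\ge j$. As $\phi\le-a$, the Gibbs property
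gives $\nu_1[w]\le Ke^{-as}\sup_Ze^{S_n\phi}$.

The word $w$ is determined by $s$, $j$, its first letter $i$ and its last letter
$i'$. Indeed, suppose that the letters in between form a non-empty word $v$. Then
$\tau_v=n+s-\tau_i-\tau_{i'}$, and $j<\tau_i<\tau_i+\tau_v<j+n$. So $X_v$ lies in
the $\tau_v$-cylinder containing $f^{\tau_i-j}(Z)$, and it is a branch onto the
cell containing $X_{i'}$. This determines $X_v$, and hence $v$.

By Proposition~\ref{prop:scheme}(a), at most $C(s+1)e^{2\eps(n+s)}$ pairs $(j,w)$
have a given $s$. As $2\eps<a$, summing over $s$ gives
$\mu_\phi(Z)\le Ce^{2\eps n}\sup_Ze^{S_n\phi}$. The constant depends on $\eps$, but
$\mu_\phi$ does not, and $\eps$ can be arbitrarily small. Finally, $S_n\phi$ varies
by $o(n)$ on $Z$, by Lemma~\ref{lem:top}(a).
\end{proof}

\begin{lemma}\label{lem:ptwise}
Let $x=f^j(\pi(\omega))$, where $\omega\in\Sigma$ and $j\ge0$. If
$d_{\mu_\phi}(x)=\alpha$ then $-S_k\Phi(\omega)/S_k\Lambda(\omega)\to\alpha$. The
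converse holds provided that $S_{k+1}\Lambda(\omega)/S_k\Lambda(\omega)\to1$.
\end{lemma}

\begin{proof}
Put $y:=\pi(\omega)$, $w:=\omega|k$ and $r_k:=e^{-S_k\Lambda(\omega)}$. By bounded
distortion, $\overline{X_w}\subset B_{Cr_k}(y)$ and $B_{r_k/C}(y)\subset X_w^+$.
The point $y$ lies in cylinders of every order, so $f^j$ is a diffeomorphism near
$y$. Hence, for large $k$ and with $C$ now depending on $y$ and $j$,
$$f^j(\overline{X_w})\subset B_{Cr_k}(x)\quad\text{and}\quad
B_{r_k/C}(x)\subset f^j(X_w^+)\subset Z_{\tau_w-j}[x].$$
By invariance,
$\mu_\phi(f^j(\overline{X_w}))\ge\mu_\phi(\overline{X_w})
\ge\nu_1[w]/\int\tau\,d\nu_1$. Since $|S_k\Phi(\omega)|\ge a\tau_w$, the Gibbs
property and Lemma~\ref{lem:cyl} give
\begin{align*}
\log\mu_\phi(B_{Cr_k}(x))&\ge(1+o(1))S_k\Phi(\omega),\\
\log\mu_\phi(B_{r_k/C}(x))&\le(1+o(1))S_k\Phi(\omega).
\end{align*}
Dividing by $\log r_k$ proves the first claim. If $\log r_{k+1}/\log r_k\to1$, then
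by monotonicity these radii control all the others, which proves the converse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence and uniqueness of the equilibrium states is in
Proposition~\ref{prop:eq}. Fix $q\in V\cup\{0\}$, take $V_0$ to contain $q$, and put
$\alpha:=\alpha(q)>0$. We claim that $\mu_q(\tilde\K_\phi(\alpha))=1$ and
\begin{equation}\label{eq:final}
\dim_H(\mu_q)=\widetilde{\DS}_\phi(\alpha)=\DS_\phi(\alpha)=T(q)+q\alpha.
\end{equation}

\textbf{The lower bound.}
By Birkhoff's theorem and Lemma~\ref{lem:ptwise}, for $\nu_q$-almost every $\omega$
all the points $f^j(\pi(\omega))$ lie in $\K_\phi(\alpha)$. So $\mu_q$ gives this
set full measure. As $\mu_q$ is ergodic and $\lambda(\mu_q)>0$, the same is true of
$\tilde\K_\phi(\alpha)$. By (F4) and $h_{\mu_q}+\int\psi_q\,d\mu_q=0$,
$$\DS_\phi(\alpha)\ge\widetilde{\DS}_\phi(\alpha)\ge\dim_H(\mu_q)
=\frac{h_{\mu_q}}{\lambda(\mu_q)}=T(q)+q\alpha.$$

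\textbf{The upper bound.}
First consider points $x=f^j(\pi(\omega))$ of $\K_\phi(\alpha)$, and let
$s>T(q)+q\alpha$. By Lemma~\ref{lem:ptwise} and the Gibbs property,
$$\nu_q[\omega|k]=|X_{\omega|k}|^{T(q)+q\alpha+o(1)}\ge|X_{\omega|k}|^s$$
for all $k$ beyond some $k_0$. The numbers $\nu_q[w]$, over the words with $k$
letters, sum to $1$. So the points $\pi(\omega)$ with a given $k_0$ form a set of
$s$-dimensional Hausdorff measure at most $1$. As $f^j$ is Lipschitz, these points
$x$ form a set of dimension at most $T(q)+q\alpha$.

Next let $Y$ be one of the sets in Proposition~\ref{prop:scheme}(c), and let
$x\in Y\cap\K_\phi(\alpha)$ be regular. Put $r_n:=e^{-an/(2\alpha+2)}$. For all
large $n$, Lemma~\ref{lem:cyl} gives
$$\mu_\phi(B_{r_n}(x))>r_n^{\alpha+1}=e^{-an/2}\ge\mu_\phi(Z_n[x]).$$
So $x$ is within $r_n$ of an endpoint of $Z_n[x]$. As $x$ ranges over $Y$ there are
only $O(e^{\eps n})$ such endpoints. Hence
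$\dim_H(Y\cap\K_\phi(\alpha))\le(2\alpha+2)\eps/a$. Altogether,
$$\DS_\phi(\alpha)\le\max\big\{T(q)+q\alpha,\ (2\alpha+2)\eps/a\big\}.$$
Letting $\eps\to0$ completes the proof of \eqref{eq:final}.

\textbf{The interval $U$.}
Suppose that $\mu_\phi\ne\mu_{ac}$. By Proposition~\ref{prop:eq} and
Lemma~\ref{lem:convex}, $\alpha(q)$ is continuous and strictly decreasing on
$V\cup\{0\}$, and equals $-DT(q)$ on $V$. So $T$ is strictly convex on $V$, and
$U=\alpha(V)$ is an open interval containing the non-empty interval
$[\alpha(1),\alpha(0))$. At $q=1$, \eqref{eq:final} reads
$\dim_H(\mu_\phi)=\widetilde{\DS}_\phi(\alpha(1))=\alpha(1)$, which proves (a). At
$q=0$ we have $\alpha(0)=\alpha_{ac}$ and
$\widetilde{\DS}_\phi(\alpha_{ac})=T(0)=1$, which proves (b). If $f$ is
Collet-Eckmann then $0\in V$, which proves (c).
\end{proof}

\end{document}
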